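\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\def\p{\partial}
\def\la{\lambda}
\def\si{\sigma}
\def\dl{\delta}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\Om{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\Oi}{O(\lambda^{-\infty})}

\begin{document}
\title{\bf Creases and caustics of the event horizon for generic solutions of the Einstein vacuum equations}
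\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The event horizon of a dynamical black hole is singular where its generators begin. Siino and Koike classified these singularities under a genericity assumption on a generating function, and it has remained open whether this assumption is generic among solutions of the field equations. We consider any vacuum black hole, in spacetime dimension $4\le n\le7$, whose horizon has a smooth compact section enclosing a trapped surface. We prove that the classification holds for an open and dense set of nearby vacuum solutions with the same late exterior, and that it then survives all small changes of the metric and of the late section. For $n=4$ the only singularities are creases, corners, curves of $A_3$ caustics and two kinds of isolated points. The proof rests on a multijet transversality theorem within the class of vacuum metrics, valid for all $n\ge4$, which we obtain from the nonlinear interaction of two gravitational waves.
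\end{abstract}

\begin{quote}{\bf Keywords:} Einstein vacuum equations, event horizon, crease set, caustic, transversality, wave interaction.\end{quote}
\begin{quote}{\bf Mathematics Subject Classification 2020:} 83C57, 35Q76, 58K25.\end{quote}

\section{Introduction}

\subsection{The problem and the main result}

We study the event horizon of a smooth, maximal globally hyperbolic solution $(M,g_0)$ of the vacuum equations
\begin{equation}\label{ein}
\Ric(g)=\Lambda g,\qquad \Lambda\in\R,\qquad \dim M=n\ge4 .
\end{equation}
Let $\Sigma$ be a smooth spacelike Cauchy surface. Write $M=\R_t\times\Sigma$, where $\Sigma=\{t=0\}$, the vector $\p_t$ is timelike, and all level sets of $t$ are spacelike Cauchy surfaces (see \cite{BS}). We regard $\Sigma$ as a late slice. The initial slice is $\{t=-T\}$, where $T>0$ is arbitrary and fixed.

Let a family of future inextendible timelike curves be given, which we call the observers. In the asymptotically flat case one takes the curves that reach future null infinity. The exterior $E$ is the chronological past of the observers. The black hole region and the event horizon are
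$$\cB=M\setminus E,\qquad \cH=\p E .$$
We make two assumptions.

\medskip
\noindent{\bf (H1)} {\it $B=\cB\cap\Sigma$ is a connected smooth domain with nonempty compact boundary $S$.}

\smallskip
\noindent{\bf (H2)} {\it No nontrivial Killing field of the development of $\inter B$ is future causal or zero at every point of $\inter B$.}
\medskip

\noindent Condition (H2) holds whenever $\inter B$ contains a closed trapped surface (Remark \ref{trapped}). It also holds when $\inter B$ has no Killing fields.

Traced to the past, the generators of $\cH$ cross and focus, and $\cH$ ceases to be smooth. To describe the singularities, define for odd $\mu$
$$
\cC_\mu=\Big\{w\in\R^\mu:\ \theta^{\mu+1}+\sum_{l=1}^{\mu}w_l\theta^{l-1}\ge0\ \text{ for all }\theta\in\R\Big\}.
$$
In particular $\cC_1=[0,\infty)$. A point $p\in\cH$ is {\it of type $A_{\mu_1}\cdots A_{\mu_k}$} if it lies on exactly $k$ generators and, in some smooth coordinates centered at $p$,
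\begin{equation}\label{nf}
\cB=\cC_{\mu_1}\times\cdots\times\cC_{\mu_k}\times\R^{\,n-\mu_1-\cdots-\mu_k}.
\end{equation}
For $n=4$ there are six types:
\begin{center}
\begin{tabular}{l|cccccc}
type & $A_1$ & $A_1A_1$ & $A_1A_1A_1$ & $A_1A_1A_1A_1$ & $A_3$ & $A_3A_1$\\ \hline
name & smooth & crease & corner & vertex & caustic & caustic on a crease\\
dimension & 3 & 2 & 1 & 0 & 1 & 0
\end{tabular}
\end{center}
This is the list of Siino and Koike \cite{SK}, who derived it by perturbing a generating function of the horizon freely. Gadioux and Reall \cite[Sections 1 and 4.1]{GR} point out that it is unclear whether this notion of genericity agrees with genericity of the spacetime metric. They also note that the supporting evidence from Riemannian geometry imposes no field equations. The problem is to decide whether the list is generic for metrics that satisfy \eqref{ein}.

A data set $d$ on $\Sigma$ consists of a metric $\gamma$, a second fundamental form $K$, and a lapse and a shift. The last two only fix coordinates. Let $d_0$ be the data induced by $g_0$. For $\Om'\Subset\inter B$, let $\mathcal D(\Om')$ be the set of smooth solutions of the vacuum constraints that equal $d_0$ outside $\Om'$, with the $C^\infty$ topology.

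If $d\in\mathcal D(\Om')$ is close to $d_0$, its maximal development contains the slab $\{|t|\le T+1\}$. We write its metric there as $g_d$, in the wave gauge of Section 2. The data of $g_d$ on $\{t=-T\}$ are a small, compactly supported perturbation of those of $g_0$. The region $E\cap\{t\ge0\}$ lies in the domain of dependence of $\Sigma\setminus B$, so it does not change. We therefore keep the same observers, and $B$ and $S$ stay the same. The new horizon $\cH_d$ differs from $\cH$ only for $t<0$.

\begin{theorem}\label{main}
Let $4\le n\le7$ and assume {\rm(H1)}, {\rm(H2)}. There are a domain $\Om'\Subset\inter B$, a neighbourhood $\cP$ of $d_0$ in $\mathcal D(\Om')$ and an open dense set $\cG\subset\cP$ such that the following hold for every $d\in\cG$.

\smallskip
\noindent{\rm(1)} Every point of $\cH_d\cap\{-T\le t<0\}$ is of type $A_{\mu_1}\cdots A_{\mu_k}$ for some odd $\mu_i$ with $\sum\mu_i\le n$.

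\smallskip
\noindent{\rm(2)} Let $(M_j,g_j)$ be any globally hyperbolic spacetimes with observers which satisfy {\rm(H1)} and contain the slab, with its slices as Cauchy surfaces. Suppose that $g_j\to g_d$ in $C^\infty_{\rm loc}$ on the slab, and that $B_j=\chi_j(B)$ for diffeomorphisms $\chi_j\to{\rm id}$ in $C^\infty_{\rm loc}$. Then {\rm(1)} holds for the horizon of $g_j$ when $j$ is large.

\smallskip
\noindent{\rm(3)} If $\cB\cap\{t=-T\}=\emptyset$, then $\cH_d$ contains a crease of dimension $n-2$. If moreover $n=4$, then for every $\mathfrak g\ge0$ some smooth spacelike Cauchy surface meets $\cH_d$ in a set that has a closed surface of genus $\mathfrak g$ as a component.
\end{theorem}

\subsection{Remarks and outline of the proof}

\begin{remark}
There is no smallness assumption. Only the late section is assumed connected, so mergers are included, and so are axisymmetric spacetimes. Smoothness at a late time is also assumed in \cite{SK,GR}. For spacetimes settling down to Kerr, late regularity of the horizon is proved in \cite{CK,Hi}. Vacuum collapse spacetimes that contain a trapped surface and are exactly Kerr at late times are constructed in \cite{LM}.
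\end{remark}

\begin{remark}
Density is obtained with the late exterior held fixed, so no black hole stability theorem is needed. Part {\rm(2)} allows the exterior to vary. Hence the classification holds on an open dense subset of any class of vacuum data which satisfies {\rm(H1)}, {\rm(H2)}, admits the perturbations above, and on which $S$ depends continuously on the data. This continuity is a question about the late-time stability of the exterior, and we do not study it here.
\end{remark}

\begin{remark}
Near a point of type $A_3$ the horizon is the graph
$$w_1=u(w_2,w_3)=-\min_\theta\,(\theta^4+w_3\theta^2+w_2\theta).$$
The crease $\{w_2=0,\ w_3<0\}$ issues from the caustic $\{w=0\}$, and the jump of $\p_{w_2}u$ across it is $(-2w_3)^{1/2}$. By part {\rm(3)}, a horizon in dimension four that begins at a point or along a curve is exceptional among vacuum solutions.
\end{remark}

\begin{remark}
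The bound $n\le7$ comes only from singularity theory: minima of corank two, which have moduli, appear when $n=8$. The transversality statement behind Theorem \ref{main}, namely Theorem \ref{trans}, holds for all $n\ge4$.
\end{remark}

Let us review the earlier work. A horizon is differentiable exactly at the points that lie on a single generator \cite{BK}. Without further assumptions the remaining points can be dense \cite{CG}, although they form a rectifiable set \cite{CFGH}. For horizons that are smooth at a late time, Gadioux and Reall \cite{GR} proved that the caustic points have Hausdorff dimension at most $n-3$, and that away from these points the creases and corners are submanifolds. The classifications of stable singularities in \cite{SK,GR,MR} work with generic functions or wave fronts. For minima of generic families of functions, the list \eqref{nf} goes back to Bryzgalova \cite{Br}. Buchner \cite{Bu} proved the corresponding stability theorem for Riemannian cut loci, where the metric may be varied freely. That a two-dimensional crease produces sections of higher genus was observed in \cite{Si,HW}, and toroidal sections were found numerically in \cite{BKT}. The normal forms and this observation are therefore not new. Our contribution is to prove their genericity under the field equations.

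The horizon is described by a function $F(z,\si)$, half the squared geodesic interval between an event $z$ and a point $\si\in S$. We have to move its multijets in $\si$ by vacuum perturbations. The usual proof changes the metric near one point of one geodesic, which \eqref{ein} does not allow. Moreover, a perturbation of the exterior would move $S$ in an uncontrolled way. We avoid the second difficulty by perturbing inside the black hole on the late slice and solving backwards. A single high-frequency wave sent across a generator in this way has no useful effect, because its contribution to $F$ is an oscillatory integral without critical points. Two waves that cross on the generator behave differently. Their interaction oscillates with the difference of the two phases, which can be made stationary along the generator. Its amplitude is nonzero by the Raychaudhuri equation. Consequently every nonzero linear functional of the multijet has a Hessian of infinite rank with respect to the data, and this is enough for Sard's theorem.

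The waves are those of geometric optics for the Einstein equations \cite{CB,Is}. The use of wave interactions to obtain what linear waves cannot give is familiar from inverse problems \cite{KLU}. The constraints are handled with the localized deformation theory of \cite{CS,CD}.

Section 2 constructs $F$ and the vacuum perturbations. Section 3 computes the interaction and proves the transversality theorem. Section 4 derives the normal forms and proves Theorem \ref{main}. The Appendix contains the version of Sard's theorem that we use.

\section{Construction of the generating function and of the vacuum perturbations}

\subsection{The generating function}

In this subsection $g$ need not satisfy \eqref{ein}. We use the following standard facts from causality theory \cite{HE}. The set $E$ is open, $J^-(E)\subset E$, $I^-(\cH)\subset E$ and $I^+(\cH)\subset\inter\cB$. The horizon is a closed achronal Lipschitz hypersurface. From each of its points issues a future inextendible null geodesic contained in $\cH$, called a generator. A point with $t<0$ lies in $E$ if and only if a timelike curve joins it to $\Sigma\setminus B$. In particular $\cH\cap\Sigma=S$.

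For $p\in\cH$ with $t(p)<0$, put $S_p=S\cap J^+(p)$. For $0<\dl<T$, put
$$\Gamma=\{(p,\si):\ p\in\cH,\ -T\le t(p)\le-\dl,\ \si\in S_p\}.$$

\begin{lemma}\label{gen}
{\rm(1)} The set $\Gamma$ is compact. For $(p,\si)\in\Gamma$ there is exactly one causal geodesic $c_{p,\si}:[0,1]\to M$ from $p$ to $\si$. It is part of a generator, is orthogonal to $S$, and has no conjugate points. These geodesics extend to a smooth family $c_{z,\si}$, defined for $(z,\si)$ near $\Gamma$ in $M\times S$. We set
\begin{equation}\label{F}
F(z,\si)=\frac12\int_0^1g(\dot c_{z,\si},\dot c_{z,\si})\,d\rho .
\end{equation}

\noindent{\rm(2)} Let $U$ be a small neighbourhood of $S_p$ in $S$. For $z$ close enough to $p$, we have $z\in\cB$ if and only if $F(z,\cdot)\ge0$ on $U$. If moreover $z\in\cH$, then $S_z$ is the zero set of $F(z,\cdot)$ in $U$.

\smallskip
\noindent{\rm(3)} Let $g_j$ be black hole metrics with the same $B$, and let $g_j\to g$ in $C^2_{\rm loc}$ on the slab. Then $\Gamma_j$ lies in any given neighbourhood of $\Gamma$ for large $j$, and its geodesics belong to the continuation of the family $c_{z,\si}$ to the metric $g_j$. Statement {\rm(2)} holds for $g_j$ on neighbourhoods of $p$ and $S_p$ that do not depend on $j$.
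\end{lemma}

\begin{proof}
Take a causal curve from $p$ to $\si$ and continue it by a generator from $\si$. Since $\cH$ is achronal, the result is an unbroken null geodesic without conjugate points. This gives uniqueness. The geodesic lies in $\cB\cap\overline E=\cH$. It is orthogonal to $S$, because otherwise $p\in I^-(S)$.

Let $(p_j,\si_j)\in\Gamma_j$. Along a subsequence, the geodesics converge to a causal geodesic from some point $p$ to $S$. Thus $p\in\overline E$. If $p\in E$, a timelike curve from $p$ to $\Sigma\setminus B$ would give $p_j\in E_j$ for large $j$, which is false. Hence the limit is one of the geodesics $c_{p,\si}$. Taking $g_j=g$, we see that $\Gamma$ and the corresponding set of initial vectors are compact. On the latter set, the map $(z,v)\mapsto(z,\exp_zv)$ is injective and has invertible differential. It is therefore a diffeomorphism on a neighbourhood of this set, and the same holds for nearby metrics. This proves (1), the first assertion of (3), and the description of $S_z$.

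If $F_j(z,\si)<0$, then $z\in I^-(S)\subset E_j$. Conversely, let $z_j\in E_j$ and $z_j\to p$. The set $I^+(z_j)\cap\Sigma$ is connected, since it consists of the endpoints of the timelike geodesics from $z_j$. It meets $\Sigma\setminus B$. For large $j$ it also meets $B$, because $I^+(p)\cap\Sigma\subset\inter B$. Hence a timelike geodesic joins $z_j$ to some $\si_j\in S$. Every limit of these geodesics is some $c_{p,\si}$. So for large $j$ they belong to the family, $\si_j\in U$, and $F_j(z_j,\si_j)<0$. This proves (2) and its uniform version.
\end{proof}

The generator through a point of $S$ is the outgoing null normal, since the ingoing one enters $I^+(B)$. For small $\dl$, the outgoing normals sweep out a smooth embedded hypersurface in $\{-4\dl<t<0\}$. The horizon is closed in this hypersurface, and it is open in it by invariance of domain. It also accumulates from $\{t<0\}$ at every point of $S$. So the two coincide, and
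\begin{equation}\label{collar}
\text{every point of $\cH\cap\{-4\dl<t<0\}$ is of type $A_1$.}
\end{equation}
The same $\dl$ works for all nearby metrics.

\subsection{The vacuum perturbations}

Let $\Phi(d)$ be the constraint map. If $d$ is induced by a metric $g$ with future unit normal ${\bf n}$, then $\Phi(d)$ consists of the normal and tangential parts of ${\rm Ein}({\bf n},\cdot)$, where ${\rm Ein}$ is the trace reversal of $\Ric(g)-\Lambda g$.

A KID (Killing initial datum) is an element $(f,X)$ of the kernel of $D\Phi(d)^*$. It is identified with the restriction $Z=f{\bf n}+X$ of a Killing field of the development \cite{Mo}. A KID satisfies a linear system of ordinary differential equations along curves; see \cite[Section 2]{CH}. So on a connected set it is determined by its $1$-jet at one point, and it extends smoothly to a smooth boundary. For the same reason, normalized KIDs of a convergent sequence of data have a subsequence converging to a nonzero KID. We call a KID {\it causal} if it is future causal or zero at every point.

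\begin{remark}\label{trapped}
Let $Y\subset\inter B$ be a connected closed trapped surface, so that its mean curvature vector $\vec H$ is timelike. Every Killing field satisfies $\int_Yg(Z,\vec H)=0$; compare \cite{MS}. A causal KID therefore vanishes on $Y$. At a point of $Y$, both vectors $\pm\nabla_vZ$ then lie in the closed future cone for every $v\in T\Sigma$, so $\nabla_vZ=0$. Since $\nabla Z$ is antisymmetric, it vanishes at that point, and $Z=0$. Thus {\rm(H2)} holds.
\end{remark}

We now choose, in this order, a small $\dl<T/4$, connected smooth domains $\Om\Subset\Om'\Subset\inter B$, and an open neighbourhood $\cP$ of $d_0$ in $\mathcal D(\Om')$. We require that \eqref{collar} and the following properties hold for all $d\in\cP$.

\begin{itemize}
\item[(P1)] Let $y\in\cH_d$ and $-2\dl\le t(y)\le-\dl$. The null geodesics through $y$, restricted to $-3\dl\le t\le\dl$, lie in a normal neighbourhood of $y$. Every null covector at $y$ is the differential of a solution of the eikonal equation defined near the corresponding segment.
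\item[(P2)] For each such $y$, a nonempty open set of these null geodesics meets $\Sigma$ in $\Om$.
\item[(P3)] There is no nonzero causal KID on $\Om$.
\end{itemize}

Property (P1) holds for small $\dl$. Every null geodesic through $y$ other than the generator lies in $I^+(\cH)$ after $y$ and in $I^-(\cH)$ before $y$. In particular it meets $\Sigma$ in $\inter B$, and by compactness (P2) holds for $d_0$ once $\Om$ is large. If (P3) failed for $d_0$ along an exhaustion of $\inter B$, a limit of normalized KIDs would contradict (H2). All these properties persist for $d$ near $d_0$. Finally, $\cP$ is a Baire space, because it is open in a closed subset of an affine Fr\'echet space.

Fix $d_1\in\cP$ and a large integer $m$. Let $\cX$ be the Hilbert space of perturbations of $d_1$ in which $K$ varies in $H_0^{m+1}(\Om)$, and $\gamma$, the lapse and the shift vary in $H_0^{m+2}(\Om)$. Then $\Phi:d_1+\cX\to H^m_0(\Om)$ is smooth near $d_1$. Put $A=D\Phi(d_1)$, and let $\cK$ be the space of KIDs of $d_1$ on $\Om$.

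\begin{lemma}\label{range}
The range of $A$ is closed and equals the annihilator of $\cK$.
\end{lemma}

\begin{proof}
The adjoint $A^*$ maps $H^{-m}(\Om)$ to $H^{-m-2}(\Om)\times H^{-m-1}(\Om)$. Up to constant factors, and up to terms controlled by $\|(f,X)\|_{H^{-m-1}}$, its components are
$$\nabla^2f-(\Delta f)\gamma,\qquad \mathcal L_X\gamma-2(\dv X)\gamma .$$
These determine $\nabla^2f$ and $\mathcal L_X\gamma$ algebraically. Also, $\nabla^2X$ is a linear combination of $\nabla\mathcal L_X\gamma$ and of curvature times $X$. Ne\v cas' inequality \cite{Ne} states that
$$\|u\|_{H^{s}(\Om)}\le C\big(\|\nabla u\|_{H^{s-1}(\Om)}+\|u\|_{H^{s-1}(\Om)}\big)$$
for every integer $s$. Applying it twice, we obtain
$$\|(f,X)\|_{H^{-m}}\le C\big(\|A^*(f,X)\|+\|(f,X)\|_{H^{-m-1}}\big).$$
The embedding $H^{-m}\subset H^{-m-1}$ is compact. So $A^*$ has closed range, and hence so has $A$. The elements of $\ker A^*$ are smooth by elliptic regularity, so $\ker A^*=\cK$.
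\end{proof}

Let $\pi$ be a projection onto the range of $A$, and let $R$ be a bounded right inverse of $A$ on this range. Put $\cT=\ker A$. For small $\tau\in\cT$, the implicit function theorem gives a smooth map
\begin{equation}\label{chart}
d(\tau)=d_1+\tau+Ru(\tau),\qquad \pi\Phi(d(\tau))=0,
\end{equation}
with $u(0)=0$, $Du(0)=0$ and $D^2u(0)=-\pi D^2\Phi(d_1)$. If $\cK=0$, all the data $d(\tau)$ are vacuum. They have finite regularity, and the next lemma returns to smooth data.

\begin{lemma}\label{smooth}
Given $r$, let $m$ be large. If $d\in d_1+\cX$ is vacuum and has no nonzero KID on $\Om$, then $d$ is a $C^r$ limit of elements of $\mathcal D(\Om')$.
\end{lemma}

\begin{proof}
We use the localized deformation theorem (\cite[Theorem 2]{CS}, \cite[Theorem 5.9 and Corollary 5.11]{CD}; the uniformity in the background data is detailed in \cite{CH}) in the following form.

{\it For each $r$ there is $r'$ with this property. Let $d$ be vacuum data of class $C^{r'}$ without nonzero KIDs on $\Om'$. Let smooth data $d^j$ converge to $d$ in $C^{r'}(\overline{\Om'})$, with $\Phi(d^j)$ supported in a fixed compact subset of $\Om'$. Then for large $j$ there are smooth $w^j$, supported in $\overline{\Om'}$, such that $\Phi(d^j+w^j)=0$ and $w^j\to0$ in $C^r$.}

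Our $d$ has no nonzero KID on $\Om'$, since it has none on $\Om$. It remains to take $d^j$ with $d^j-d_1\in C_c^\infty(\Om)$ and $d^j-d\to0$ in $\cX$.
\end{proof}

We next fix the gauge. Let $V(g)^\mu=g^{\alpha\beta}(\Gamma[g]-\Gamma[g_0])^\mu_{\alpha\beta}$, where $\Gamma[g]$ denotes the Christoffel symbols. The metric $g_d$ is the solution of the quasilinear wave equation
\begin{equation}\label{red}
\cE(g):=\Ric(g)-\tfrac12\mathcal L_{V(g)}g-\Lambda g=0
\end{equation}
whose Cauchy data are determined, by local formulas, from $d$ and the condition $V|_\Sigma=0$. If $d$ is vacuum, then $V(g_d)=0$ and $g_d$ solves \eqref{ein}. By Cauchy stability \cite[Chapter 7]{HE}, $g_d$ exists on the slab and equals $g_0$ outside a fixed compact set. Energy estimates for the differentiated equation show that, for any given $r$, the map $d\mapsto g_d$ is of class $C^r$ from $d_1+\cX$ to $C^r$ when $m$ is large.

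Write $g=g_{d_1}$, $P=D\cE(g)$ and $V'=DV(g)$. The principal part of $P$ is $-\frac12\Box_g$, and $V'h=\dv h-\frac12d\tr h$ up to terms of order zero. The linearized Bianchi identity reads
\begin{equation}\label{bianchi}
(\dv-\tfrac12d\tr)Ph=-\tfrac12(\Box_g+\Lambda)V'h .
\end{equation}
Below, $\Oi$ means $O(\la^{-N})$ for every $N$, locally uniformly and with as many derivatives as we need.

\begin{lemma}\label{wkb}
Let $\vp$ be a real solution of the eikonal equation on a tube of integral curves of $\nabla\vp\ne0$, and let $\Pi$ be a cross-section of the tube. Let $a$ be a compactly supported symmetric tensor along $\Pi$ with $\tr a=0$ and $a(\nabla\vp,\cdot)=0$. Then there is
$$h\sim e^{i\la\vp}\sum_{j\ge0}\la^{-j}a_j,\qquad a_0|_\Pi=a,$$
supported on the rays through $\operatorname{supp}a$, such that $Ph=\Oi$ and $V'h=\Oi$. If these rays cross $\Sigma$ in $\Om$, then the first variation of the data of $g+sh$ differs by $\Oi$ from an element $\tau$ of the complexification of $\cT$.
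\end{lemma}

\begin{proof}
The equation $Ph\sim0$ is a sequence of transport equations for the $a_j$, whose values on $\Pi$ are free. We have $V'h\sim e^{i\la\vp}\sum\la^{1-j}b_j$, where
$$b_j=i\big(a_j(\nabla\vp,\cdot)-\tfrac12(\tr a_j)\,d\vp\big)+V'a_{j-1},\qquad a_{-1}=0 .$$
The expression in parentheses is a surjective linear function of $a_j$. So we can choose $a_j|_\Pi$ successively, with support in $\operatorname{supp}a$, such that $b_j|_\Pi=0$. By \eqref{bianchi}, $b_j$ satisfies a homogeneous transport equation as soon as $b_{j-1}=0$. Hence all $b_j$ vanish. We sum the series by Borel's lemma.

Now $h$ solves the linearization of \eqref{ein} modulo $\Oi$. So its data $\tilde\tau$ satisfy $A\tilde\tau=\Oi$, and we take $\tau=\tilde\tau-RA\tilde\tau$.
\end{proof}

When $\cK\neq0$, the constraints impose quadratic conditions on $\tau$, as in \cite{AMM}. We satisfy them with waves whose Killing charges cancel.

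\begin{lemma}\label{nokid}
The data without nonzero KIDs on $\Om$ form an open dense subset of $\cP$.
\end{lemma}

\begin{proof}
Openness follows by taking limits of normalized KIDs, and it holds already in the $C^r$ topology for large $r$. For density, let $d_1\in\cP$ have $\cK\ne0$. Define $c(\tau)\in\cK^*$ by
$$c(\tau)(Z)=\int_\Om\langle\Phi(d(\tau)),Z\rangle .$$
By Lemma \ref{range}, $d(\tau)$ is vacuum exactly when $c(\tau)=0$, and
$$c(\tau)=\tfrac12Q(\tau,\tau)+O(\|\tau\|^3),\qquad Q(\tau,\tau')(Z)=\int_\Om\langle D^2\Phi(d_1)(\tau,\tau'),Z\rangle .$$

Consider the functionals $Z\mapsto g(q,Z(x))$, where $x\in\Om$ and $q$ is a future null vector at $x$. By (P3), no nonzero $Z$ makes all of them nonpositive. So finitely many of them, $e_1,\dots,e_N$, have $0$ in the interior of their convex hull. We may assume that their base points $x_j$ are distinct. The map $s\mapsto\sum s_j^2e_j$ from $\R^N$ to $\cK^*$ then has a zero at which it is a submersion.

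Apply Lemma \ref{wkb} near $x_j$ with $\Pi\subset\Sigma$, with $\nabla\vp(x_j)=q_j$, and with a real amplitude $a$ tangent to $\Sigma$. Put $h_j=\la^{-1}\operatorname{Re}h$ and $\tau_j=\la^{-1}\operatorname{Re}\tau$. Up to $O(\la^{-1})$, the tensor $D^2\Ric(h_j,h_j)$ can be computed with frozen coefficients. For a plane wave $2\,d\vp\,dv+G_{AB}(\vp)dx^Adx^B$ one has
$$\Ric=\big(-\tfrac12(\log\det G)''-\tfrac14|G'|_G^2\big)\,d\vp\otimes d\vp .$$
With $G=I+s\la^{-1}a\cos\la\vp$, this gives Isaacson's formula \cite{Is}: on $\Sigma$, $D^2\Ric(h_j,h_j)$ converges weakly to the trace-free tensor $-\frac14|a|^2d\vp\otimes d\vp$. The second variation of the data of $g+sh_j$ contributes to $\Phi$ only a term in the range of $A$. Therefore
$$Q(\tau_j,\tau_j)(Z)\to\frac14\int_\Om|a|^2\,|d\vp({\bf n})|\;g(\nabla\vp,Z)\qquad(\la\to\infty).$$
By concentrating and normalizing $a$, we make this limit as close to $e_j$ as we wish. For $i\ne j$ the supports are disjoint, so $Q(\tau_i,\tau_j)=\Oi$.

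Fix a large $\la$. For all small $\ve$, the map $s\mapsto2\ve^{-2}c(\ve\sum s_j\tau_j)$ is $C^1$ close to $\sum s_j^2e_j$ on a fixed ball. So it has a zero there at which it is a submersion. The corresponding data are vacuum and tend to $d_1$ as $\ve\to0$. At these data $D\Phi$ is onto: the map $\pi D\Phi$ is onto the range of $A$, and the derivatives of \eqref{chart} supply a complement because $Dc$ is onto. Hence they have no nonzero KID on $\Om$. Lemma \ref{smooth} completes the proof, since $r$ is arbitrary.
\end{proof}

\section{Interaction of two waves and transversality}

Let $J^r(S)$ be the bundle of $r$-jets of real functions on $S$. A {\it configuration} of $d\in\cP$ is a tuple $x=(p,\si_1,\dots,\si_k)$ in which $p\in\cH_d$, $-T\le t(p)\le-3\dl$, and the points $\si_i\in S_p$ are distinct. Near the configurations we define
$$\Psi_d(z,\si_1,\dots,\si_k)=\big(j^r_{\si}F_d(z,\si_i)\big)_{i=1}^k\in J^r(S)^k .$$

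\begin{theorem}\label{trans}
Let $n\ge4$, assume {\rm(H1)}, {\rm(H2)}, and let $W$ be a submanifold of $J^r(S)^k$. For all $d$ in a residual subset of $\cP$, the map $\Psi_d$ is transversal to $W$ at every configuration of $d$.
\end{theorem}

Let $d_1\in\cP$ have no nonzero KID on $\Om$, and put $g=g_{d_1}$. In the chart \eqref{chart}, continuation of the geodesics defines a function $F(\tau;z,\si)$ for the metric $g_{d(\tau)}$. It is as differentiable as we wish when $m$ is large. The main step is the following lemma.

\begin{lemma}\label{key}
Let $(p,\si_1,\dots,\si_k)$ be a configuration of $d_1$. Let $L=L_1+\dots+L_k\ne0$, where $L_i$ is a linear functional on the $r$-jets at $\si_i$. Then the Hessian of $\tau\mapsto L\big(F(\tau;p,\cdot)\big)$ at $\tau=0$ has infinite rank on $\cT$.
\end{lemma}

\begin{proof}
Complexification does not change the rank, so we allow complex $\tau$. We may assume $L_1\ne0$. Let $j\ge0$ be its order. Its principal symbol $L_1^{\rm pr}$ is a nonzero homogeneous polynomial of degree $j$ on $T^*_{\si_1}S$. Write $c_\si=c_{p,\si}$ and $c=c_{\si_1}$.

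\medskip
\noindent{\it Step 1. Choice of two waves.}
Take $y=c(\rho_0)$ with $-2\dl<t(y)<-\dl$, and put $\ell=\dot c(\rho_0)$. Choose coordinates in which, at $y$,
$$g=2\,du\,dv+\sum_{A=1}^{n-2}(dx^A)^2,\qquad \ell=\p_v .$$
The null covectors $q$ with $q(\ell)=1$ are
$$q(w)=dv+w\cdot dx-\tfrac12|w|^2du,\qquad w\in\R^{n-2}.$$
Choose $w_1\neq w_2$ in the open set given by (P2), and put $q_i=q(w_i)$ and $\kappa=q_1-q_2$. Then
\begin{equation}\label{kappa}
\kappa(\ell)=0,\qquad |\kappa|_g^2=|w_1-w_2|^2>0 .
\end{equation}

For $\zeta\in T_{\si_1}S$, let $J_\zeta$ be the Jacobi field along $c$ with $J_\zeta(0)=0$ and $J_\zeta(1)=\zeta$. It is orthogonal to $\dot c$, because $c$ is orthogonal to $S$. As there are no conjugate points, $\zeta\mapsto J_\zeta(\rho_0)$ is an isomorphism onto $\ell^\perp/\R\ell$. Hence the covector
$$\xi(\zeta)=\kappa(J_\zeta(\rho_0))$$
is an invertible linear function of $w_1-w_2$. For an open dense set of pairs $(w_1,w_2)$ we thus have
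\begin{equation}\label{symb}
L_1^{\rm pr}(\xi)\ne0 .
\end{equation}

By (P1) there are solutions $\vp_i$ of the eikonal equation near the two rays, with $d\vp_i(y)=q_i$. Put $\psi=\vp_1-\vp_2$. By \eqref{kappa}, $\rho_0$ is a critical point of $\psi\circ c$. We may add a small quadratic form to the values of $\vp_1$ on the slice through $y$. This changes $\nabla^2\vp_1(y)$ by an arbitrary small symmetric form that annihilates $\nabla\vp_1(y)$. Since $\ell$ is not parallel to $\nabla\vp_1(y)$, we can arrange that
\begin{equation}\label{nondeg}
(\psi\circ c)''(\rho_0)\ne0 .
\end{equation}

Fix a real symmetric trace-free matrix $a=(a_{AB})\ne0$, which exists because $n\ge4$. Set
$$a^{(i)}=a_{AB}\,(dx^A-w_i^Adu)(dx^B-w_i^Bdu).$$
This tensor is trace-free and annihilates both $\nabla\vp_i(y)$ and $\ell$. Apply Lemma \ref{wkb} with cross-sections through $y$. We obtain waves $h_1$ and $h_2$ with phases $\vp_1$ and $-\vp_2$, whose leading amplitudes at $y$ are $a^{(1)}$ and $a^{(2)}$. Let $\tau_1$ and $\tau_2$ be their data.

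The two rays meet each other, and meet the horizon, only at $y$. We take the tubes so thin that they meet each other and the horizon only in a small neighbourhood of $y$. We may assume that $|d\psi|_g^2>0$ in this neighbourhood and that $\psi\circ c$ has no other critical point there. We may also assume that it misses $c_{\si_2},\dots,c_{\si_k}$, since distinct generators from $p$ do not meet again.

\medskip
\noindent{\it Step 2. The second variation of the metric.}
Let $g_s$ be the metric with data $d(s_1\tau_1+s_2\tau_2)$. All derivatives in $s$ are taken at $s=0$ and are extended complex multilinearly.

Before $y$, the rays lie in $E$. Cut off $h_1$ and $h_2$ there, with a cutoff that varies only in a compact set $O\subset E$. The set $\mathcal N=\{-T-1<t\le0\}\setminus J^-(O)$ is a neighbourhood of the black hole region in this slab. It contains the causal future, up to $\Sigma$, of each of its points. On $\mathcal N$ we have $Ph_i=\Oi$. Since $V'h_i=\Oi$ near $\Sigma$, the Cauchy data of $h_i$ and of $\p_{s_i}g_s$ agree modulo $\Oi$. Energy estimates give
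$$\p_{s_i}g_s=h_i+\Oi\qquad\text{on }\mathcal N .$$
By \eqref{red}, the mixed derivative $h_{12}=\p_{s_1}\p_{s_2}g_s$ then satisfies
\begin{equation}\label{second}
Ph_{12}=-D^2\cE(g)(h_1,h_2)+\Oi\qquad\text{on }\mathcal N .
\end{equation}
Its Cauchy data are $\Oi$. Indeed, by \eqref{chart} they are bounded linear functions of local bilinear expressions in $\tau_1$ and $\tau_2$, and the tubes are disjoint on $\Sigma$.

The source in \eqref{second} is $\la^2e^{i\la\psi}$ times an expansion in powers of $\la^{-1}$, supported near $y$. The phase $\psi$ is not characteristic there. So successive division by $|d\psi|_g^2$ gives an asymptotic solution with the same support. By energy estimates again,
\begin{equation}\label{h12}
h_{12}\sim e^{i\la\psi}\big(\beta_0+\la^{-1}\beta_1+\cdots\big)\qquad\text{on }\mathcal N,
\end{equation}
where the $\beta_l$ are supported in the intersection of the tubes.

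We compute $\beta_0(\ell,\ell)$ at $y$ from the full equations \eqref{ein}, which give
\begin{equation}\label{full}
D\Ric(h_{12})+D^2\Ric(h_1,h_2)=\Lambda h_{12}+\Oi .
\end{equation}
In the terms of order $\la^2$, both derivatives fall on the exponentials. So at $y$ these terms are the same as for the flat metric, with linear phases and constant amplitudes. Since $\kappa(\ell)=0$, the $(\ell,\ell)$ component of the first term has leading coefficient
$$\tfrac12\la^2|\kappa|_g^2\,\beta_0(\ell,\ell).$$

For the second term, recall that $a^{(i)}(\p_v,\cdot)=0$. After the two frozen waves are added to the flat metric, $\p_v$ is therefore still the null gradient of $u$. The Raychaudhuri equation gives
$$\Ric(\p_v,\p_v)=-\tfrac12\p_v^2\log\det G-\tfrac14|\p_vG|_G^2,\qquad G=I+s_1a\,e^{i\la q_1}+s_2a\,e^{-i\la q_2},$$
where the $q_i$ are regarded as linear functions. The coefficient of $s_1s_2$ in $\log\det G$ is a multiple of $e^{i\la\kappa}$, and so it does not depend on $v$. The coefficient of $s_1s_2$ in the last term is $-\frac12\la^2|a|^2e^{i\la\kappa}$. Thus \eqref{full} yields
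\begin{equation}\label{amp}
\beta_0(\ell,\ell)\big|_y=\frac{|a|^2}{|w_1-w_2|^2}\ne0 .
\end{equation}

\medskip
\noindent{\it Step 3. The second variation of $F$.}
A geodesic is a critical point of the integral \eqref{F}. So for all $s$, the derivative $\p_{s_1}F$ is the integral of $\frac12\p_{s_1}g_s$ along the $g_s$-geodesic from $p$ to $\si$. Differentiating again, we obtain for $\si$ near $\si_1$
\begin{equation}\label{F12}
\p_{s_1}\p_{s_2}F=\frac12\int_0^1\Big(h_{12}(\dot c_\si,\dot c_\si)+(\nabla_Yh_1)(\dot c_\si,\dot c_\si)+2h_1(\nabla_\rho Y,\dot c_\si)\Big)d\rho+\Oi ,
\end{equation}
where $Y$ is the $s_2$-variation of the geodesic.

The field $Y$ vanishes at both ends and solves an inhomogeneous Jacobi equation. The source is $\la e^{-i\la\vp_2\circ c_\si}$ times an expansion in $\la^{-1}$, supported near $\rho_0$. There $(\vp_2\circ c_\si)'\ne0$. Successive division by the square of this derivative gives an asymptotic solution
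\begin{equation}\label{Y}
\la^{-1}e^{-i\la\vp_2\circ c_\si}\big(Y_0+\la^{-1}Y_1+\cdots\big)
\end{equation}
with the same support. The endpoints are not conjugate, so $Y$ differs from \eqref{Y} by $\Oi$.

Hence the last two terms in \eqref{F12} are $e^{i\la\psi\circ c_\si}$ times an expansion that starts at order $\la^0$. Their leading coefficients contain the leading amplitude of $h_1$ contracted with $\dot c_\si$. They vanish at $(\si_1,\rho_0)$, because $a^{(1)}(\ell,\cdot)=0$. Together with \eqref{h12} and \eqref{amp}, this gives
$$\p_{s_1}\p_{s_2}F(p,\si)\sim\int e^{i\la\psi(c_\si(\rho))}\sum_{l\ge0}\la^{-l}f_l(\si,\rho)\,d\rho,\qquad f_0(\si_1,\rho_0)=\frac{|a|^2}{2|w_1-w_2|^2}.$$
Near $\si_2,\dots,\si_k$ the mixed derivative is $\Oi$, since the corresponding geodesics miss the tubes.

Apply $L_1$ under the integral sign. The $\si$-differential of the phase at $(\si_1,\rho_0)$ is $\xi$. By \eqref{symb}, \eqref{nondeg} and the method of stationary phase,
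\begin{equation}\label{diag}
\big|L(\p_{s_1}\p_{s_2}F)\big|=C\la^{j-1/2}\big(1+o(1)\big),\qquad C>0 .
\end{equation}

\medskip
\noindent{\it Step 4. The rank.}
Given $N$, carry out this construction at $N$ distinct points $y_1,\dots,y_N$ of $c$. The rays through different points can be chosen disjoint. Indeed, a ray already chosen does not pass through $y_b$. So the directions at $y_b$ whose geodesics meet it form a set of dimension at most one, while the null directions have dimension $n-2\ge2$. We take the corresponding tubes disjoint as well, and denote the data by $\tau_1^b,\tau_2^b$ for $1\le b\le N$.

Evaluate the Hessian on the pairs $(\tau_1^b,\tau_2^{b'})$. For $b\ne b'$, the source in \eqref{second} is $\Oi$, and \eqref{Y} vanishes on the support of the first wave. So these entries are $\Oi$. The diagonal entries satisfy \eqref{diag}. The $N\times N$ matrix is therefore invertible for large $\la$, and the rank is at least $N$.
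\end{proof}

\begin{proof}[Proof of Theorem \ref{trans}]
Write $W$ as an increasing union of compact sets $W^j$. Let $\mathcal Z_j$ be the set of those $d\in\cP$ that have a configuration $x$ with the following three properties: the mutual distances of the $\si_i$ are at least $1/j$; the point $\Psi_d(x)$ lies in $W^j$; and $\Psi_d$ is not transversal to $W$ at $x$. By Lemma \ref{gen}(3), $\mathcal Z_j$ is closed. We show that it has empty interior. By Lemma \ref{nokid}, it suffices to approximate any $d_1$ without nonzero KIDs on $\Om$ by data outside $\mathcal Z_j$.

Let $X_0\subset M\times S^k$ be the compact set of configurations of $d_1$ whose mutual distances are at least $1/j$. Put $\Psi(\tau,x)=\Psi_{d(\tau)}(x)$ for $x$ near $X_0$. The projection of $\Psi$ to $S^k$ is a submersion. So a nonzero covector that annihilates the range of $d\Psi(0,x)$ restricts to a nonzero functional $L$ on the fibre of $J^r(S)^k$. By Lemma \ref{key}, the hypothesis of Lemma \ref{sard} in the Appendix is satisfied. We obtain a compact neighbourhood $X_1$ of $X_0$ and arbitrarily small $\tau$ such that $\Psi_{d(\tau)}$ is transversal to $W$ on $X_1$.

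Transversality at the points of $X_1$ that are mapped into $W^j$ is a $C^1$-open condition. By Lemma \ref{smooth}, it therefore holds for some smooth $d\in\cP$ as close to $d_1$ as we wish, in any prescribed $C^l$ norm. By Lemma \ref{gen}(3), the configurations of such a $d$ with mutual distances at least $1/j$ lie in $X_1$. Hence $d\notin\mathcal Z_j$. The complement of $\bigcup_j\mathcal Z_j$ is the required residual set.
\end{proof}

\section{Behavior of the horizon near its endpoints and proof of Theorem \ref{main}}

The singularity theory in this section is classical; see \cite{AGV}. We call $p\in\cH$ {\it nondegenerate} if the following three conditions hold.
\begin{itemize}
\item[(i)] The set $S_p=\{\si_1,\dots,\si_k\}$ is finite.
\item[(ii)] In suitable coordinates $(\theta,\eta)\in\R\times\R^{n-3}$ centered at $\si_i$, one has $F(p,\cdot)=\theta^{\mu_i+1}+|\eta|^2$ with $\mu_i$ odd.
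\item[(iii)] Let $I_i=(\theta^{\mu_i},\eta)$ be the Jacobian ideal of this germ. Then the following map is onto:
\end{itemize}
\begin{equation}\label{versal}
T_pM\to\bigoplus_{i=1}^kC^\infty_{\si_i}(S)/I_i,\qquad v\mapsto\p_vF(p,\cdot).
\end{equation}

\begin{lemma}\label{normal}
A nondegenerate point $p$ is of type $A_{\mu_1}\cdots A_{\mu_k}$. Moreover, let $g_j\to g$ in $C^\infty_{\rm loc}$ be as in Lemma \ref{gen}{\rm(3)}, and let $p_j\in\cH_j$ tend to $p$. Then $p_j$ is nondegenerate for large $j$.
\end{lemma}

\begin{proof}
Apply the Morse lemma with parameters in $\eta$, and then the Malgrange preparation theorem in $\theta$. After a $z$-dependent change of coordinates near $\si_i$, we get
\begin{equation}\label{prep}
F=U_i\cdot\Big(|\eta|^2+\theta^{\mu_i+1}+\sum_{l=1}^{\mu_i}w_{il}(z)\theta^{l-1}\Big),\qquad U_i>0,\quad w_{il}(p)=0 .
\end{equation}
Modulo $I_i$, the derivative $\p_vF(p,\cdot)$ equals $U_i\sum_l dw_{il}(v)\theta^{l-1}$. So (iii) says that the differentials $dw_{il}(p)$ are independent, and we can complete the $w_{il}$ to a coordinate system. For small $w$, the polynomials in \eqref{prep} can be nonpositive only for small $\theta$. Lemma \ref{gen}(2) now gives \eqref{nf}.

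Let $z\in\cH$ be so close to $p$ that the $dw_{il}(z)$ are still independent. The $i$-th polynomial is nonnegative. Its real roots have even multiplicities $\nu_b+1$, and $\sum_b\nu_b\le\mu_i$. By Hermite interpolation, polynomials of degree less than $\mu_i$ realize arbitrary $(\nu_b-1)$-jets at these roots. Hence $z$ is nondegenerate.

Suppose that the last assertion fails. Passing to a subsequence, we may assume that every $p_j$ is degenerate and that $\|F_j-F\|_{C^j}\le2^{-j^2}$ near $\{p\}\times S_p$. Take $\chi\in C_c^\infty((\frac34,\frac54))$ with $\chi(1)=1$. The function
$$F+\sum_j\chi(2^js)(F_j-F)$$
is smooth in $(s,z,\si)$ and equals $F_j$ at $s=2^{-j}$. We obtain \eqref{prep} for it, with $(s,z)$ as parameters. The differentials $d_zw_{il}$ are independent near $(0,p)$. By Lemma \ref{gen}(3) and the preceding paragraph, $p_j$ is nondegenerate for large $j$. This is a contradiction.
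\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cG$ be the set of $d\in\cP$ for which all points of $\cH_d\cap\{-T\le t\le-3\dl\}$ are nondegenerate. Statement (1) follows from Lemma \ref{normal} and \eqref{collar}. Lemma \ref{gen}(3) and Lemma \ref{normal} show that $\cG$ is open. After pulling back by $\chi_j$, the same lemmas and \eqref{collar} give (2).

We prove that $\cG$ is dense. Put $e=n-2=\dim S$. At a zero of a nonnegative function on $S$, the gradient vanishes, the Hessian is nonnegative, and the cubic term vanishes on the kernel of the Hessian. By the splitting lemma, the $8$-jet lies in one of the following submanifolds of $J^8(S)$.
\begin{itemize}
\item The set $W_\mu$ of jets equivalent to $\theta^{\mu+1}+|\eta|^2$, for $\mu=1,3,5,7$. Its codimension is $e+\mu$.
\item The set of jets equivalent to $|\eta|^2$. Its codimension is $e+8$.
\item For $b\ge2$, the set of critical jets with value zero, Hessian of corank $b$, and cubic term vanishing on the kernel. Its codimension is $e+1+\binom{b+1}2+\binom{b+2}3\ge e+8$.
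\end{itemize}
Apply Theorem \ref{trans} to all products of $k\le n+1$ of these submanifolds. Since $\cP$ is a Baire space, this gives a dense set of data $d$. Take such a $d$, and a point $p\in\cH_d$ with $-T\le t(p)\le-3\dl$.

By Lemma \ref{gen}(2), $F_d(p,\cdot)$ is nonnegative near $S_p$ and vanishes on $S_p$. The source of $\Psi_d$ has dimension $n+ke$. So $\Psi_d$ can meet a product transversally only if the codimension of the product is at most $n+ke$. It follows that $S_p$ has at most $n$ points. Since $n\le7$, all their jets lie in the sets $W_{\mu_i}$, with $\sum\mu_i\le n$. This gives (i) and (ii).

The tangent space of $W_{\mu_i}$ in the fibre over $\si_i$ consists of the jets of $\mathfrak m_iI_i$, where $\mathfrak m_i$ is the maximal ideal. Moving $\si_i$ adds the generators of $I_i$. Thus transversality to $\prod_iW_{\mu_i}$ is exactly the surjectivity of \eqref{versal}. Hence $p$ is nondegenerate, and $d\in\cG$.

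It remains to prove (3). By Lemma \ref{gen}(3), we may shrink $\cP$ so that $\cH_d$ misses $\{t=-T\}$. This slice is connected and meets the exterior, so the black hole region $\cB_d$ misses it too. The set $\cH_d\cap\{t\le0\}$ is then compact, and $t$ attains a negative minimum on it. The minimum point is not of type $A_1$. Otherwise the horizon would be smooth and tangent to a spacelike slice there, although it contains a null generator. Every other model \eqref{nf} has points of type $A_1A_1$ arbitrarily near the origin: choose nonnegative polynomials whose real roots are, in total, exactly two double roots. So $\cH_d$ contains a crease of dimension $n-2$.

Near a crease point, $\cB_d=\{w_1\ge0,\ w_2\ge0\}$. The covectors $dw_1$ and $dw_2$ at this point are null, independent, and positive on future timelike vectors. So $x_0=(w_1+w_2)/2$ has timelike gradient. With $x_1=(w_1-w_2)/2$, we have $\cB_d=\{x_0\ge|x_1|\}$.

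Let $n=4$, and let $x'\in\R^2$ denote the remaining coordinates. Choose a smooth function $f(x')$ that is positive inside a small disc with $\mathfrak g$ holes and negative outside its closure. For small $\ve>0$, the graph $x_0=\ve f(x')$ over a small closed ball is spacelike and acausal. By \cite[Theorem 1.1]{BS}, a compact spacelike acausal hypersurface with boundary in a globally hyperbolic spacetime is contained in a smooth spacelike Cauchy surface. The intersection of this Cauchy surface with $\cH_d$ has the component $\{|x_1|=\ve f(x')\}$, which is a closed surface of genus $\mathfrak g$.
\end{proof}

\section{Appendix}

Parametric transversality is usually deduced from the surjectivity of a first derivative. We show that a condition on the second derivative is enough, because it confines the failure of surjectivity to a set of large codimension.

\begin{lemma}\label{sard}
Let $\cT$ be a Hilbert space, let $X$ and $Y$ be finite-dimensional manifolds, let $W\subset Y$ be a submanifold, and let $X_0\subset X$ be compact. Let $\Psi$ be a map of class $C^{\dim X+2}$ from a neighbourhood of $\{0\}\times X_0$ in $\cT\times X$ to $Y$. Assume that the form $L\circ\p_\tau^2\Psi(0,x)$ has infinite rank whenever $x\in X_0$ and the covector $L\ne0$ annihilates the range of $d\Psi(0,x)$. Then there is a neighbourhood $X_1$ of $X_0$ such that $\Psi(\tau,\cdot)$ is transversal to $W$ on $X_1$ for some arbitrarily small $\tau$.
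\end{lemma}

\begin{proof}
Put $N=\dim X+\dim Y$. Let $x\in X_0$, let $L$ be a unit covector at $\Psi(0,x)$, and work in a chart of $Y$. One of the following holds.
\begin{itemize}
\item[(a)] For some $\tau_1\in\cT$, the covector $L\circ d\Psi$ does not vanish on $\R\tau_1\times T_xX$.
\item[(b)] There are $\tau_i,\tau_i'\in\cT$, $1\le i\le N$, such that $\det\big(L\,\p_{\tau_i}\p_{\tau_j'}\Psi\big)\ne0$.
\end{itemize}
Both conditions persist for nearby $(\tau,x,L)$. By compactness, finitely many vectors serve for all small $\tau$, all $x$ in a neighbourhood $X_1$ of $X_0$, and all unit $L$. Let $\cT_0$ be their span, and restrict $\Psi$ to small $\tau\in\cT_0$ and to $x\in X_1$.

The triples $(\tau,x,L)$ form a manifold of dimension $\dim\cT_0+N-1$. Near a triple with $L\circ d\Psi=0$, case (b) holds, so the $N$ functions $L\,\p_{\tau_i}\Psi$ have independent differentials. All such triples therefore lie in finitely many $C^1$ submanifolds of dimension $\dim\cT_0-1$. Their projection to $\cT_0$ has measure zero. Hence, for almost every small $\tau$, the set $\{\tau\}\times X_1$ lies in the open set $\mathcal U$ on which $\Psi$ is a submersion.

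The set $\mathcal U\cap\Psi^{-1}(W)$ is a manifold of dimension at most $\dim\cT_0+\dim X$. By Sard's theorem, almost every $\tau$ is a regular value of its projection to $\cT_0$. If $\tau$ has both properties, then $\Psi(\tau,\cdot)$ is transversal to $W$ on $X_1$.
\end{proof}

\end{document}
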